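\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\var}{\operatorname{var}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Square summable variations via Cauchy--Schwarz]
{Square summable variations and the transfer operator: a proof by the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of a theorem of Johansson and
\"Oberg: for a strictly positive $g$-function on a finite alphabet with
square summable variations, the iterates of the transfer operator
converge uniformly, and there is exactly one $G$-measure. The proof
uses one application of the Cauchy--Schwarz inequality and the
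monotonicity of the maxima and minima of the iterates. Existence and
uniqueness of the $g$-measure are obtained along the way.
\end{abstract}

\section{Introduction}\noindent
Let $S$ be a finite set, let $X^+=S^{\mathbb Z_+}$ have the product
topology, and let $T$ be the left shift on $X^+$. The preimages of
$x=(x_0,x_1,\ldots)$ under $T$ are the points $sx=(s,x_0,x_1,\ldots)$,
$s\in S$. A \emph{$g$-function} is a continuous function
$g:X^+\to[0,1]$ such that $\sum_{s\in S}g(sx)=1$ for every $x$. Its
\emph{transfer operator} acts on the space $C(X^+)$ of continuous real
functions by
\begin{equation}
  \LL f(x)=\sum_{s\in S}g(sx)f(sx).
\end{equation}

A Borel probability measure $\mu$ is a \emph{$g$-measure} (Keane
\cite{keane}) if
\begin{equation}\label{gmeasure}
  \int \LL f\,d\mu=\int f\,d\mu\qquad\text{for all } f\in C(X^+).
\end{equation}
This is the identity $g=d\mu/d(\mu\circ T)$ in integrated form. It
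makes $\mu$ invariant under $T$, because $\LL(f\circ T)=f$. Following
Walters \cite{walters2}, let $K_g$ be the set of Borel probability
measures $\nu$ such that
\begin{equation}\label{Gmeasure}
  \int (\LL^n f)\circ T^n\,d\nu=\int f\,d\nu
  \qquad\text{for all } f\in C(X^+),\ n\geq 1.
\end{equation}
These are the \emph{$G$-measures} of Brown and Dooley \cite{brown}.
They are not required to be invariant.

Write $x\sim_n y$ if $x_i=y_i$ for $0\leq i<n$, so that $x\sim_0 y$
always holds, and put
$$\var_n f=\sup_{x\sim_n y}|f(x)-f(y)|.$$
Uniqueness of the $g$-measure for $g>0$ with summable variations goes
back to Doeblin and Fortet \cite{doeblin}; see also Walters
\cite{walters1}. Johansson and \"Oberg \cite{johob} weakened the
hypothesis to
\begin{equation}\label{square}
  \sum_{n=1}^\infty(\var_n g)^2<\infty,
\end{equation}
and Berger, Hoffman and Sidoravicius \cite{berger} showed that the
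exponent $2$ cannot be increased.

In \cite{johob1}, Johansson and \"Oberg proved that \eqref{square} also
implies that $K_g$ has a single element and that $\LL^nf$ converges
uniformly. They extend the elements of $K_g$ to two-sided chains and
use a Doob decomposition to show that a likelihood ratio martingale is
uniformly integrable. They then appeal to two results of
\cite{walters2}: distinct extreme points of $K_g$ are mutually
singular, and uniqueness in $K_g$ implies convergence.

Other approaches have appeared since. Johansson, \"Oberg and Pollicott
\cite{jop} combine a block coupling, Hellinger integrals and the
renewal theorem; see also Hulse \cite{hulse}. Gallesco, Gallo and
Takahashi \cite{ggt} use predictable criteria for absolute continuity
and the triviality of tail $\sigma$-algebras. Gallesco and Takahashi
\cite{gt} treat polynomially decaying variations by block coupling,
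relative entropy and a renewal equation. These papers also obtain
conclusions that we do not address, such as Bernoulli properties and
rates of mixing.

In this paper we prove the results of \cite{johob1} directly from the
definition of $\LL$. For a continuous function $h>0$ we follow the
quantity
\begin{equation}\label{R}
  R_n(h)=\sup_{x\sim_n y}\frac{h(x)^2}{h(y)}.
\end{equation}
Without the square, this is the distortion that one estimates under
summable variations, and each application of $\LL$ costs a factor
$1+O(\var_n g)$. With the square, the Cauchy--Schwarz inequality
applies, the first order term cancels, and the factor becomes
$1+O((\var_n g)^2)$. The result is a Harnack inequality, which forces
the maximum and the minimum of $\LL^nf$ to have the same limit. No
martingale, coupling or extreme point is needed. Measure theory enters
only when the Riesz representation theorem identifies the limit as an
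integral.

Several ingredients have precedents. Inequalities of the type
$(Pf(x))^2\leq C\,P(f^2)(y)$ for Markov operators are the
dimension-free Harnack inequalities of Wang \cite{wang}. Bao, Wang and
Yuan \cite{bwy} use an asymptotic logarithmic version to prove
uniqueness of invariant measures for stochastic differential equations
with infinite memory. The $\chi^2$-distance in \eqref{chi} was used to
measure the regularity of $g$-functions in \cite{gt}, and multiplying
one-step estimates parallels the treatment of Hellinger integrals in
\cite{jop}. Following the extrema of $\LL^nf$ is classical (see
\cite{walters1}), as is applying a Harnack inequality to a function
minus its infimum. Our contribution is the observation that
\eqref{R} reduces the whole theorem to a one-step inequality. We have
not found this argument in the literature.

\section{Results and proofs}\noindent

\begin{thm}\label{conv}
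Let $S$ be finite and let $g>0$ be a $g$-function satisfying
\eqref{square}. Then there is exactly one $g$-measure $\mu$, and for
every $f\in C(X^+)$,
$$\sup_x\Big|\LL^nf(x)-\int f\,d\mu\Big|\to0\qquad(n\to\infty).$$
\end{thm}

Since $\var_n g\leq\var_n\log g\leq(\var_n g)/\min g$, one may equally
state the hypothesis in terms of $\log g$. Theorem \ref{conv} is
Theorem 2.2 of \cite{johob1}, together with the uniqueness theorem of
\cite{johob}. Theorem 2.1 of \cite{johob1} is the following
consequence.

\begin{thm}\label{G}
Under the hypotheses of Theorem \ref{conv}, $K_g=\{\mu\}$.
\end{thm}

\begin{proof}
The measure $\mu$ is $T$-invariant and satisfies \eqref{gmeasure}, so
it satisfies \eqref{Gmeasure}. If $\nu\in K_g$, let $n\to\infty$ in
\eqref{Gmeasure}. The integrand on the left tends uniformly to
$\int f\,d\mu$, so $\int f\,d\nu=\int f\,d\mu$ for all $f\in C(X^+)$.
\end{proof}

\subsection{Proof of Theorem \ref{conv}}
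Put
$$\eps_n=\frac{|S|\,(\var_n g)^2}{\min g},\qquad
  M=\prod_{n=1}^\infty(1+\eps_n).$$
By \eqref{square}, $M$ is finite.

\begin{lem}\label{step}
For every continuous $h>0$ and every $n\geq1$,
$$R_{n-1}(\LL h)\leq(1+\eps_n)\,R_n(h).$$
\end{lem}

\begin{proof}
Let $x\sim_{n-1}y$, so that $sx\sim_n sy$ for all $s\in S$. Put
$p_s=g(sx)$ and $q_s=g(sy)$. Since $\sum_s p_s=\sum_s q_s=1$,
\begin{equation}\label{chi}
  \sum_s\frac{p_s^2}{q_s}=1+\sum_s\frac{(p_s-q_s)^2}{q_s}\leq1+\eps_n.
\end{equation}
The Cauchy--Schwarz inequality and the bound
$h(sx)^2\leq R_n(h)\,h(sy)$ now give
\begin{align*}
  \big(\LL h(x)\big)^2=\Big(\sum_s p_s\,h(sx)\Big)^2
  &\leq\Big(\sum_s\frac{p_s^2}{q_s}\Big)\Big(\sum_s q_s\,h(sx)^2\Big)\\
  &\leq(1+\eps_n)\,R_n(h)\,\LL h(y).\qedhere
\end{align*}
\end{proof}

Applying the lemma $n$ times, we obtain the Harnack inequality
\begin{equation}\label{harnack}
  \frac{(\max\LL^nh)^2}{\min\LL^nh}=R_0(\LL^nh)\leq M\,R_n(h)
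  \leq M\Big(1+\frac{\var_n h}{\min h}\Big)\max h.
\end{equation}

Now let $f\in C(X^+)$. Each value of $\LL f$ is an average of values of
$f$, so
$$\min\LL^nf\uparrow a\quad\text{and}\quad\max\LL^nf\downarrow b$$
for some $a\leq b$. Given $c<a$, fix $m$ so large that the continuous
function $h=\LL^mf-c$ is strictly positive. Then
$\LL^nh=\LL^{n+m}f-c$, and $\var_nh\to0$ by uniform continuity. Letting
$n\to\infty$ in \eqref{harnack} gives
$$\frac{(b-c)^2}{a-c}\leq M\max h\leq M(\max f-c).$$
Multiply by $a-c$ and let $c\uparrow a$. We get $(b-a)^2\leq0$. Hence
$\LL^nf$ converges uniformly to a constant.

This constant is a positive linear functional of $f$ and equals $1$
for $f=1$. By the Riesz representation theorem it is $\int f\,d\mu$ for
a Borel probability measure $\mu$. It does not change when $f$ is
replaced by $\LL f$, so $\mu$ is a $g$-measure. For any $g$-measure
$\nu$ we have $\int f\,d\nu=\int\LL^nf\,d\nu\to\int f\,d\mu$, so
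$\nu=\mu$. \qed

\begin{rem}
The finiteness of $S$ is needed in \cite{johob1} to extract a
convergent subsequence of measures. The convergence argument above has
no such step. Let $S$ be countable, let $g>0$, and suppose that
$r_n=\var_n\log g$ satisfies $\sum_{n\geq1}r_n^2<\infty$. Then
$|p_s/q_s-1|\leq e^{r_n}-1$, so \eqref{chi} holds with
$\eps_n=(e^{r_n}-1)^2$, which is summable. Moreover,
$$\var_{n-1}\LL f\leq\var_nf+(e^{r_n}-1)\sup|f|,$$
so $\LL$ preserves the class of bounded functions $f$ with
$\var_nf\to0$. Replacing maxima and minima by suprema and infima, and
taking $\inf h>0$, the same proof shows that $\LL^nf$ converges
uniformly to a constant for every $f$ in this class.
\end{rem}

\section{Open questions}\noindent
Both questions at the end of \cite{johob1} have since been addressed.
Berger, Conache, Johansson and \"Oberg \cite{bcjo} showed that
uniqueness of the $g$-measure does not imply convergence of $\LL^nf$,
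and rates of convergence for non-summable variations were obtained in
\cite{gt}. We ask how much of the later theory can be reached by the
present method.

\subsection{Question 1}
Block couplings give a unique $g$-measure when
$\var_n\log g=o(n^{-1/2})$ \cite{jop}, and more generally when
$\limsup_n\sqrt n\,\var_n\log g<2$ \cite{bcjo}. Under these conditions
$M$ may be infinite. Is there a variant of $R_n$ for which a one-step
inequality still suffices?

\subsection{Question 2}
Suppose that $\var_ng=O(n^{-(1+\delta)/2})$ with $0<\delta\leq1$, and
that $f$ depends only on $x_0$. By \cite[Corollary 1]{gt}, the error in
Theorem \ref{conv} is $O(n^{-\delta'})$ for every $\delta'<\delta$. Can
this rate be derived from a quantitative form of the argument above?

\end{document}
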